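# Interference Among First-Price Pacing Equilibria: The Bias Analysis from a Single Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Advertising platforms run parallel A/B tests in submarkets that are only approximately separated. Liao et al. (2025) model the overlap as an $\alpha$-contamination of the supply in a first-price pacing equilibrium. Using perturbation theory for constrained stochastic programs, they prove that a corrected vector of pacing multipliers has bias $o(\alpha)$. We give a short proof that needs only continuity and the fundamental theorem of calculus. It rests on an exact identity: the correction recovers the uncontaminated multipliers with no error if its Hessian is replaced by an average of Hessians. The proof also shows that the bias bound does not need strict complementary slackness. We then analyze the plug-in estimator directly and correct one of its published asymptotic covariances.

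## 1 Introduction

A platform that wants to run several budget-split experiments at once can divide its advertisers into submarkets and run one experiment in each. Some impressions still attract bids from more than one submarket. These impressions consume budget, and so they shift the pacing multipliers in every experiment they touch.

Liao et al. (2025) study this effect in the first-price pacing equilibrium (FPPE) model. When a fraction $\alpha$ of the supply is shared, they subtract a linear correction from the equilibrium multipliers. Their main result, Theorem 1, identifies the correction as a directional derivative and shows that the remaining bias is $o(\alpha)$.

Their proof applies a differential stability theorem of Shapiro (1990), first to the clean market and then to the contaminated one. It controls the active constraints by a lemma of Shapiro (1988), solves an auxiliary quadratic program, and shows that the solution is continuous in $\alpha$. The shortest textbook alternative we know is to apply the implicit function theorem to the optimality conditions (Fiacco, 1976). Both routes first establish that the equilibrium has a derivative, and both use strict complementary slackness to do so. We instead subtract the first-order conditions of the two markets, which gives the bias bound and the derivative together.

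**Contributions:**

1. We prove Theorem 1 of Liao et al. in full, without any perturbation theorem or the implicit function theorem (Sec. 4.1; the complete proof is App. B.1).
2. The same argument removes strict complementary slackness from the bias bound. It gives bias $O(\alpha^2)$ when the clean market has a Lipschitz Hessian (Sec. 4.1).
3. We give a self-contained proof of their consistency and normality results, with one correction: the covariance in their Theorem 3, part 1, lacks a term (Secs. 4.3 and 5). Nothing in the bias analysis depends on this part.

### 1.1 Why the Correction Works

Compare the clean market with a slightly contaminated one. A buyer who is paced in the contaminated market exhausts her budget there, so by continuity she exhausts it in the clean market too. A buyer who is unpaced in the contaminated market has multiplier one there, so by continuity she has multiplier one in the clean market too. Each buyer thus supplies one equation that holds in both markets, and we subtract these equations.

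The ingredients are classical. App. C credits them and discusses related work.

## 2 Review of FPPE Theory

**Notation.** Norms are Euclidean or operator norms unless marked, and $\dagger$ denotes the Moore–Penrose inverse. Let $P$ be a diagonal $0/1$ matrix, and let $A,B\succeq mI$ be symmetric with $m>0$. Then $(PAP)^\dagger$ is obtained by inverting the block of $A$ selected by $P$ and padding with zeros. The identity $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$ gives

$$\|(PAP)^\dagger\|\le m^{-1},\qquad \|(PAP)^\dagger-(PBP)^\dagger\|\le m^{-2}\|A-B\|. \tag{1}$$

**Limit FPPE.** Buyer $i\in\{1,\dots,n\}$ has a budget $b_i>0$ and a value $v_i(\theta)\in[0,\bar v]$ for each item $\theta\in\Theta$. The supply is a probability density $s$ on $\Theta$. Given multipliers $\beta\in(0,1]^n$, each item is sold to its highest bidders at the price

$$f(\theta,\beta)=\max_i\beta_iv_i(\theta).$$

In an FPPE, ties are divided so that no buyer overspends and every *paced* buyer ($\beta_i<1$) spends her whole budget.

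**Finite FPPE.** The definition is the same, with the supply replaced by the empirical distribution of $t$ items.

**The Eisenberg–Gale Program.** In both cases the equilibrium multipliers are the unique minimizer over $(0,1]^n$ of the strictly convex function

$$\beta\mapsto\int f(\theta,\beta)s(\theta)\,d\theta-\sum_ib_i\log\beta_i$$

(Conitzer et al., 2022; Gao and Kroer, 2022). Indeed, the buyers' values for their allocations form a subgradient of the integral, and the budget conditions are then the optimality conditions.

**Definition 1 (SMO).** A market is smooth if $\beta\mapsto\int f(\theta,\beta)s\,d\theta$ is $C^2$ near its equilibrium.

**Definition 2 (SCS).** A market satisfies strict complementary slackness if each buyer with equilibrium multiplier one has budget left over.

## 3 Contaminated Supply

Let $s$ and $s'$ be supplies on disjoint sets $\Theta_{\rm good}$ and $\Theta_{\rm bad}$. The market $\mathcal M_\alpha$ has supply $s_\alpha=(1-\alpha)s+\alpha s'$, and the target is $\mathcal M_0$. Put

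$$\phi(\beta)=\int f(\theta,\beta)s\,d\theta,\qquad \psi(\beta)=\int f(\theta,\beta)s'\,d\theta,$$

$$H_\alpha(\beta)=(1-\alpha)\phi(\beta)+\alpha\psi(\beta)-\sum_ib_i\log\beta_i .$$

Write $\beta_\alpha$ for the minimizer of $H_\alpha$ over $(0,1]^n$. We also use this definition for small negative $\alpha$, because the derivative at zero in Eq. (3) refers to such values. The proof shows that the minimizer exists and is unique there too.

When the derivatives exist, set $\delta(\beta)=\nabla\phi(\beta)-\nabla\psi(\beta)$ and

$$\delta_\alpha=\delta(\beta_\alpha),\qquad \lambda_\alpha=-\nabla H_\alpha(\beta_\alpha),\qquad \mathbf H_\alpha=\nabla^2H_\alpha(\beta_\alpha),$$

$$P_\alpha=\operatorname{Diag}\big(1\{\beta_{\alpha,i}<1\}\big),\qquad K_\alpha=(P_\alpha\mathbf H_\alpha P_\alpha)^\dagger .$$

Differentiating under the integral (Lemma 1) translates these into market terms. We have $\delta_\alpha=\int\nabla f(\theta,\beta_\alpha)(s-s')\,d\theta$, and buyer $i$ has leftover budget $\beta_{\alpha,i}\lambda_{\alpha,i}$. So SCS in $\mathcal M_\alpha$ says that $\beta_{\alpha,i}=1$ implies $\lambda_{\alpha,i}>0$.

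## 4 The Debiased Estimator and Its Analysis

### 4.1 The Surrogate for Pacing Multipliers

Liao et al. define the surrogate

$$\widetilde\beta=\beta_\alpha-\alpha K_\alpha\delta_\alpha \tag{2}$$

and the directional derivative

$$d\beta(\alpha)=\lim_{\epsilon\downarrow0}\frac{\beta_{\alpha-\epsilon}-\beta_\alpha}{\epsilon}. \tag{3}$$

**Theorem 1 (Bias).** *Suppose that $\phi$ and $\psi$ are $C^2$ near $\beta_0$.*

1. *As $\alpha\downarrow0$, $\|\widetilde\beta-\beta_0\|=o(\alpha)$. If $\nabla^2\phi$ is Lipschitz near $\beta_0$, then $\|\widetilde\beta-\beta_0\|=O(\alpha^2)$.*
2. *If SCS holds in $\mathcal M_0$, then $\alpha\mapsto\beta_\alpha$ is differentiable on an open interval around zero, and $d\beta(\alpha)=-K_\alpha\delta_\alpha$ on that interval.*

The proof is in App. B.1. Liao et al. assume SMO and SCS in $\mathcal M_0$, together with a smoothness condition on $s'$ which implies that $\psi$ is $C^2$ near $\beta_0$. Theorem 1 therefore contains their theorem. The bounds in part 1 also hold for revenue, since $|\phi(\widetilde\beta)-\phi(\beta_0)|\le\bar v\|\widetilde\beta-\beta_0\|$.

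The identity behind the proof is

$$\beta_0=\beta_\alpha-\alpha(P_\alpha AP_\alpha)^\dagger\delta_\alpha,$$

where $A$ is the average of $\nabla^2H_0$ over the segment from $\beta_\alpha$ to $\beta_0$. It differs from Eq. (2) only in having $A$ in place of $\mathbf H_\alpha$, and both matrices tend to $\mathbf H_0$.

### 4.2 The Plug-in Estimator

Fix $\alpha\in(0,1)$ and draw $\theta^1,\dots,\theta^t$ independently from $s_\alpha$. Let $\beta^\gamma$ and $x_i^\tau$ be the multipliers and allocation of the resulting finite FPPE. The vector $\mu^\tau=(x_i^\tau v_i(\theta^\tau))_i$ is a subgradient of $f(\theta^\tau,\cdot)$ at $\beta^\gamma$.

Let $g=\frac{1}{1-\alpha}1_{\Theta_{\rm good}}-\frac1\alpha1_{\Theta_{\rm bad}}$. Take thresholds $\iota_t\downarrow0$, and a Hessian estimate with $\widehat{\mathbf H}-\mathbf H_\alpha=O_p(\eta_t)$ and $\eta_t\downarrow0$. The estimator of Liao et al. is

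$$\widehat\beta=\beta^\gamma-\alpha\widehat K\widehat\delta,\qquad \widehat\delta=\frac1t\sum_\tau g(\theta^\tau)\mu^\tau,\qquad \widehat K=(\widehat P\widehat{\mathbf H}\widehat P)^\dagger,$$

where $\widehat P=\operatorname{Diag}(1\{\beta^\gamma_i<1-\iota_t\})$.

### 4.3 Consistency and Normality

Expectations and covariances are now taken under $s_\alpha$. Write $\nu_th=\frac1t\sum_\tau h(\theta^\tau)-\mathbb Eh$, and define the functions

$$\mu=\nabla f(\cdot,\beta_\alpha),\qquad d_\alpha=-K_\alpha\mu,\qquad d_1=\tfrac{1}{1-\alpha}1_{\Theta_{\rm good}}\,d_\alpha,$$

$$d_2=d_1-2\alpha\operatorname{Diag}(\beta_{\alpha,i}\delta_{\alpha,i}/b_i)\,d_\alpha .$$

Let $\operatorname{gap}(\theta)$ be the highest bid on $\theta$ minus the second highest, under $\beta_\alpha$.

**Theorem 2 (Variance).** *Suppose that SMO and SCS hold in $\mathcal M_\alpha$. Then $\widehat\beta\to\widetilde\beta$ in probability, and*

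$$\widehat\beta-\widetilde\beta=\nu_td_1-\alpha K_\alpha\big[\delta(\beta^\gamma)-\delta(\beta_\alpha)\big]-\alpha(\widehat K-K_\alpha)\widehat\delta+o_p(t^{-1/2}). \tag{4}$$

1. ***General markets.*** *If $\delta(\cdot)$ has Jacobian $D$ at $\beta_\alpha$, then $\widehat\beta-\widetilde\beta=z_t+O_p(\eta_t)+o_p(t^{-1/2})$, where*
$$\sqrt t\,z_t\xrightarrow{d}\mathcal N\big(0,\operatorname{Cov}(d_1-\alpha K_\alpha Dd_\alpha)\big).$$
2. ***Markets with a bid gap.*** *If $\mathbb E[1/\operatorname{gap}]<\infty$, then $\mathbf H_\alpha=\operatorname{Diag}(b_i/\beta_{\alpha,i}^2)$. With $\widehat{\mathbf H}=\operatorname{Diag}(b_i/(\beta_i^\gamma)^2)$,*
$$\sqrt t(\widehat\beta-\widetilde\beta)\xrightarrow{d}\mathcal N\big(0,\operatorname{Cov}(d_2)\big).$$

The proof is in App. B.2. The Jacobian $D$ exists for small $\alpha$ under the hypotheses of Theorem 1.

The consistency claim and part 2 agree with Liao et al. In part 1 they state the covariance $\operatorname{Cov}(d_1)$, because their expansion of $\widehat\delta$ omits the change of mean $\delta(\beta^\gamma)-\delta(\beta_\alpha)$. The next section shows that their statement can fail when $\eta_t=o(t^{-1/2})$.

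## 5 Two Worked Examples

**A degenerate buyer.** Take one buyer with budget $1$, value $1$ on good items, and value $c>0$ on bad items. SCS fails in $\mathcal M_0$, and $\beta_\alpha=\min\{1,\,1/(1+(c-1)\alpha)\}$ has a kink at zero unless $c=1$.

For $c=2$ and $\alpha>0$, we get $\widetilde\beta=1-\alpha^2/(1+\alpha)^2$. So the correction still works, and the order $\alpha^2$ is attained. For $c=1/2$, we get $d\beta(0)=-1/2$ while $K_0=0$. So SCS cannot be dropped from part 2 of Theorem 1.

**The missing covariance term.** Let $s$ be uniform on $[0,1]$ and $s'$ uniform on $(1,2]$. Take $v_1=1_{[0,1]}$, $v_2(\theta)=\theta$, $b=(1/8,3)$ and $\alpha=1/2$. Buyer 2 can never spend her whole budget. When $\beta_1<\beta_2$,

$$\phi(\beta)=\frac{\beta_2}{2}+\frac{\beta_1^2}{2\beta_2},\qquad\psi(\beta)=\frac{3\beta_2}{2}.$$

The equilibrium is therefore $(1/2,1)$, SMO and SCS hold, $K_\alpha=\operatorname{Diag}(1,0)$, and $D_{11}=1$. The first coordinate of $d_\alpha$ is $-1\{\theta<1/2\}$, which has variance $3/16$.

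Use the exact Hessian as $\widehat{\mathbf H}$. The formula $\operatorname{Cov}(d_1)$ gives the first coordinate the asymptotic variance $2^2\cdot\frac3{16}=\frac34$. Theorem 2 gives $(\frac32)^2\cdot\frac3{16}=\frac{27}{64}$.

The factor $3/2$ can be checked directly. Buyer 1 obtains value only from good items and, with probability tending to one, is paced and exhausts her budget. Then $\widehat\delta_1=1/(4\beta_1^\gamma)$, so $\widehat\beta_1=\beta_1^\gamma-1/(8\beta_1^\gamma)$. This function of $\beta_1^\gamma$ has derivative $3/2$ at $1/2$.

## 6 Conclusion

The bias theorem for contaminated pacing equilibria follows from subtracting two first-order conditions on the coordinates that are paced in the contaminated market. Strict complementary slackness is needed for the derivative formula, but not for the removal of first-order bias. For inference in general markets, the covariance must also account for the dependence of $\widehat\delta$ on the estimated multipliers.

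## A Technical Lemmas

Lemma 1 justifies the translation at the end of Sec. 3. Lemma 2 is used only for Theorem 2.

### A.1 Differentiating under the integral

**Lemma 1.** *Let $q$ be a supply and let $\beta\in(0,\infty)^n$. The function $\int f(\theta,\cdot)q\,d\theta$ is differentiable at $\beta$ if and only if ties at a positive highest bid are $q$-null. In that case $f(\theta,\cdot)$ is linear near $\beta$ for $q$-almost every $\theta$, with gradient $(x_i(\theta)v_i(\theta))_i$ for the first-price allocation $x$. Moreover, the gradient commutes with the integral.*

*Proof.* If there is no such tie on $\theta$, then either one buyer wins strictly or all values vanish. In both cases $f(\theta,\cdot)$ is locally linear with the stated gradient. If buyer $i$ is in such a tie, the right partial derivative in $\beta_i$ exceeds the left one by $v_i(\theta)>0$.

One-sided partial derivatives commute with the integral by bounded convergence. So differentiability of the integral forces ties to be null. If ties are null, bounded convergence gives differentiability and the formula for the gradient. ∎

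In particular, buyer $i$ spends $\beta_i\,\partial_i\int f(\theta,\beta)q\,d\theta$. Also, SMO in $\mathcal M_\alpha$ with $0<\alpha<1$ makes both $\phi$ and $\psi$ differentiable near $\beta_\alpha$.

### A.2 Sample averages of subgradients

For a bounded measurable function $h$, put $G_h(\beta)=\mathbb E[h\nabla f(\cdot,\beta)]$.

**Lemma 2.** *If SMO holds in $\mathcal M_\alpha$ and $\beta^\gamma-\beta_\alpha=O_p(t^{-1/2})$, then*

$$\frac1t\sum_\tau h(\theta^\tau)\mu^\tau=G_h(\beta^\gamma)+\nu_t(h\mu)+o_p(t^{-1/2}).$$

*Proof.* By linearity, assume $0\le h\le1$. Fix a buyer $i$ and numbers $M,\varepsilon>0$. Cover $[-M,M]^n$ by finitely many cubes of side $\varepsilon$, and map them by $z\mapsto\beta_\alpha+z/\sqrt t$.

In an image cube, let $\beta^+$ be the corner with the largest $i$-th coordinate and the smallest other coordinates. Let $\beta^-$ be the opposite corner. For large $t$, Lemma 1 shows that almost surely no sampled item has a positive tie at any corner. Buyer $i$ can only gain by raising her multiplier while her rivals lower theirs. So if $\beta^\gamma$ lies in the cube, then

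$$\partial_if(\theta^\tau,\beta^-)\le\mu_i^\tau\le\partial_if(\theta^\tau,\beta^+),\qquad G_{h,i}(\beta^-)\le G_{h,i}(\beta^\gamma)\le G_{h,i}(\beta^+).$$

By SMO, $G_1$ is Lipschitz near $\beta_\alpha$. Hence

$$G_{h,i}(\beta^+)-G_{h,i}(\beta^-)\le G_{1,i}(\beta^+)-G_{1,i}(\beta^-)\le C\varepsilon/\sqrt t,$$

with $C$ independent of $M$ and $\varepsilon$. When $\|\beta^\gamma-\beta_\alpha\|_\infty\le M/\sqrt t$, the $i$-th coordinate of the remainder in the lemma is therefore bounded in absolute value by

$$C\varepsilon/\sqrt t+\max_{\text{corners }\beta^\pm}\big|\nu_t\big(h\,[\partial_if(\cdot,\beta^\pm)-\mu_i]\big)\big| .$$

Each term inside the maximum has mean zero. Its variance is $o(1/t)$, by Lemma 1 and bounded convergence. The number of corners does not depend on $t$, so the maximum is $o_p(t^{-1/2})$ by Chebyshev's inequality. Taking $M$ large and $\varepsilon$ small completes the proof. ∎

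## B Proofs

### B.1 Proof of Theorem 1

Since $\phi$ is convex, $\mathbf H_0\succeq\operatorname{Diag}(b_i/\beta_{0,i}^2)\succ0$. By continuity there are $m>0$ and a closed ball $U$ centered at $\beta_0$ on which $H_a$ is $C^2$ and $\nabla^2H_a\succeq mI$, for all small $|a|$. Throughout, $|a|$ and $|\alpha|$ are small.

**Step 1. The two markets share one equation per buyer.**

On $(0,1]^n$ we have $|H_\alpha-H_0|\le|\alpha|\bar v$, and the sublevel sets of $H_0$ are compact. So $H_\alpha$ has minimizers, and they tend to the unique minimizer $\beta_0$ of $H_0$ as $\alpha\to0$. They thus lie in $U$, where strict convexity makes $\beta_\alpha$ unique. It also follows that $\lambda_\alpha\to\lambda_0$.

Optimality gives $\lambda_{\alpha,i}=0$ whenever $\beta_{\alpha,i}<1$. Since strict inequalities persist under small changes,

$$\beta_{0,i}<1\ \Longrightarrow\ \beta_{\alpha,i}<1,\qquad\qquad \lambda_{0,i}\ne0\ \Longrightarrow\ \lambda_{\alpha,i}\neq0\ \Longrightarrow\ \beta_{\alpha,i}=1. \tag{5}$$

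Take contrapositives. If $\beta_{\alpha,i}=1$, then $\beta_{0,i}=1$. If $\beta_{\alpha,i}<1$, then $\lambda_{0,i}=\lambda_{\alpha,i}=0$. So for $a=0$,

$$P_\alpha(\beta_a-\beta_\alpha)=\beta_a-\beta_\alpha,\qquad P_\alpha(\lambda_a-\lambda_\alpha)=0. \tag{6}$$

Under SCS, every buyer satisfies one of the two premises in (5). Then $P_a=P_\alpha=P_0$, and (6) holds for every small $a$.

**Step 2. Subtract the equations.**

Let

$$A=\int_0^1\nabla^2H_a\big(\beta_\alpha+r(\beta_a-\beta_\alpha)\big)\,dr\ \succeq\ mI.$$

Since $H_a=H_\alpha+(\alpha-a)(\phi-\psi)$, the fundamental theorem of calculus gives

$$A(\beta_a-\beta_\alpha)=\nabla H_a(\beta_a)-\nabla H_a(\beta_\alpha)=\lambda_\alpha-\lambda_a+(a-\alpha)\delta_\alpha .$$

Multiply by $P_\alpha$ and invert the block it selects. Whenever (6) holds, we obtain

$$\boxed{\ \beta_a-\beta_\alpha=(a-\alpha)\,(P_\alpha AP_\alpha)^\dagger\,\delta_\alpha .\ } \tag{7}$$

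By (1) and the boundedness of $\delta(\cdot)$ on $U$, this implies $\beta_a-\beta_\alpha=O(|a-\alpha|)$.

**Step 3. Read off both claims.**

For part 1, take $a=0$. Comparing (7) with (2) and using (1),

$$\|\widetilde\beta-\beta_0\|\le\alpha\,m^{-2}\,\|A-\mathbf H_\alpha\|\,\|\delta_\alpha\| .$$

Both $A$ and $\mathbf H_\alpha$ tend to $\mathbf H_0$, so the right side is $o(\alpha)$. If $\nabla^2\phi$ is Lipschitz, both matrices equal $\mathbf H_0+O(\alpha)$, and the right side is $O(\alpha^2)$.

For part 2, fix $\alpha$ and let $a\to\alpha$. Then $\beta_a\to\beta_\alpha$, so $A\to\mathbf H_\alpha$. Dividing (7) by $a-\alpha$ shows that $a\mapsto\beta_a$ has derivative $K_\alpha\delta_\alpha$ at $\alpha$. Hence $d\beta(\alpha)=-K_\alpha\delta_\alpha$. ∎

### B.2 Proof of Theorem 2

Put $u=\beta^\gamma-\beta_\alpha$ and $\lambda^\gamma=b/\beta^\gamma-\frac1t\sum_\tau\mu^\tau$, with division taken coordinatewise. Similarly, $\lambda_\alpha=b/\beta_\alpha-\mathbb E\mu$. The budget conditions say that each of these two vectors is nonnegative and vanishes on the paced buyers of its own market.

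**Step 1. Show $u=O_p(t^{-1/2})$.**

The budget conditions give $u^\top(\lambda^\gamma-\lambda_\alpha)\ge0$. Monotonicity of subgradients gives $u^\top(\mu^\tau-\mu(\theta^\tau))\ge0$. Combining these,

$$\Big(\min_ib_i\Big)\|u\|^2\le\sum_i\frac{b_iu_i^2}{\beta_i^\gamma\beta_{\alpha,i}}\le-u^\top\nu_t\mu .$$

The claim follows because $\nu_t\mu=O_p(t^{-1/2})$.

**Step 2. Linearize $u$.**

Lemma 2 with $h=1$ and Taylor's formula give

$$\lambda^\gamma-\lambda_\alpha=-\mathbf H_\alpha u-\nu_t\mu+o_p(t^{-1/2}).$$

In particular, $(\beta^\gamma,\lambda^\gamma)\to(\beta_\alpha,\lambda_\alpha)$ in probability. By SCS and the argument for (5), with probability tending to one the same buyers are paced in both markets and $\widehat P=P_\alpha$. On this event, $P_\alpha u=u$ and $P_\alpha(\lambda^\gamma-\lambda_\alpha)=0$. Multiplying the display by $P_\alpha$ and inverting the block gives

$$u=\nu_td_\alpha+o_p(t^{-1/2}). \tag{8}$$

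Since the block of $\mathbf H_\alpha$ is positive definite, we also have $\widehat K-K_\alpha=O_p(\eta_t)$.

**Step 3. Expand the estimator.**

We have $G_g=\delta(\cdot)$, so Lemma 2 with $h=g$ gives

$$\widehat\delta-\delta_\alpha=\nu_t(g\mu)+\delta(\beta^\gamma)-\delta(\beta_\alpha)+o_p(t^{-1/2}).$$

Substitute this and (8) into

$$\widehat\beta-\widetilde\beta=u-\alpha K_\alpha(\widehat\delta-\delta_\alpha)-\alpha(\widehat K-K_\alpha)\widehat\delta .$$

Since $(1+\alpha g)d_\alpha=d_1$, the result is (4).

By Lemma 1 and bounded convergence, $\delta(\cdot)$ is continuous at $\beta_\alpha$. This gives consistency. If its Jacobian $D$ exists, then $\delta(\beta^\gamma)-\delta(\beta_\alpha)=Du+o_p(t^{-1/2})$. Part 1 follows from (4), (8) and the central limit theorem, with $z_t=\nu_t(d_1-\alpha K_\alpha Dd_\alpha)$.

**Step 4. The bid gap case.**

An item has the same unique winner at $\beta$ as at $\beta_\alpha$ unless its gap is at most $2\bar v\|\beta-\beta_\alpha\|_\infty$. As $r\downarrow0$,

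$$\mathbb P(\operatorname{gap}\le r)\le r\,\mathbb E\big[1\{\operatorname{gap}\le r\}/\operatorname{gap}\big]=o(r).$$

So every $G_h$ has zero derivative at $\beta_\alpha$. Taking $h=1$ gives the diagonal formula for $\mathbf H_\alpha$, and taking $h=g$ gives $D=0$.

For the diagonal estimate $\widehat{\mathbf H}$, on the event of Step 2,

$$(\widehat K-K_\alpha)\widehat\delta=\operatorname{Diag}\Big(\frac{(\beta_i^\gamma)^2-\beta_{\alpha,i}^2}{b_i}\Big)\widehat\delta=2\operatorname{Diag}\Big(\frac{\beta_{\alpha,i}\delta_{\alpha,i}}{b_i}\Big)u+o_p(t^{-1/2}).$$

Now (4) and (8) give $\widehat\beta-\widetilde\beta=\nu_td_2+o_p(t^{-1/2})$. The central limit theorem proves part 2. ∎

## C Related Work

**Pacing equilibrium.** FPPE is due to Conitzer et al. (2022), and the continuum model to Gao and Kroer (2022). The contamination model, the surrogate, the estimator and the original form of Theorem 1 are due to Liao et al. (2025). Liao and Kroer (2023) first proved the expansion (8), and Liao, Gao and Kroer (2023) obtained the diagonal Hessian under a bid gap condition. Liao and Kroer (2024) describe the sampling distribution of the multipliers when SCS fails. The bracketing in Lemma 2 is a special case of a standard technique for nonsmooth estimating equations (see Huber, 1967).

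**Sensitivity and one-step corrections.** Part 2 of Theorem 1 is an instance of classical sensitivity analysis (Fiacco, 1976; Shapiro, 1990). Jittorntrum (1984) establishes directional differentiability without strict complementarity. Using an averaged Hessian to compare two weighted estimating equations is also standard. The closest treatment is the infinitesimal jackknife analysis of Giordano et al. (2019), which builds on Clarke (1983) and concerns roots of smooth equations.

The observation behind (6) is familiar from Newton methods for piecewise smooth equations and complementarity problems (Kojima and Shindo, 1986; Hintermüller et al., 2002): a smooth piece that is active near a solution is also active at the solution. It applies here because $P_\alpha\nabla H_0(\beta_\alpha)=\alpha P_\alpha\delta_\alpha$, so the surrogate is an approximate Newton step toward the clean market. Our contribution is to combine these two ideas into the identity (7), which replaces the perturbation theory in the bias analysis and removes SCS from the bias bound.
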